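\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The soliton of the 1D quadratic Klein-Gordon equation]{A short proof of conditional asymptotic stability for the soliton of the 1D quadratic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Li and L\"uhrmann: an even solution of the one-dimensional quadratic Klein-Gordon equation that stays close to the soliton in the energy space converges to it in the local energy norm. The proof consists of one virial estimate and a compactness argument. If the theorem failed, suitable time averages would converge to a solution of a linear ODE with square integrable derivative. This is excluded by the Fermi Golden Rule and by the absence of an even threshold resonance. No second virial estimate, resolvent bound, or computer algebra is needed.
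\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main result}

The quadratic Klein-Gordon equation on the line,
\begin{equation} \label{equ:KG}
 (\pt^2 - \px^2 + 1)\phi = \phi^2, \quad (t,x) \in \R \times \R,
\end{equation}
has the static solution
\[
 Q = \tfrac32 s^2, \qquad s(x) := \sech\Bigl(\frac x2\Bigr).
\]
A perturbation $\varphi = \phi - Q$ evolves according to
\begin{equation} \label{equ:varphi}
 (\pt^2 + L)\varphi = \varphi^2, \qquad L := -\px^2 + 1 - 3s^2.
\end{equation}
Differentiating twice gives
\begin{equation} \label{equ:Lsk}
 4L s^k = (4-k^2)s^k + (k-3)(k+4)s^{k+2}, \quad k \geq 1,
\end{equation}
from which one reads off two even eigenfunctions:
\[
 L s^3 = -\tfrac54 s^3, \qquad LY = \mu^2 Y, \qquad Y := c\,(5s^3 - 4s), \qquad \mu^2 = \tfrac34.
\]
Here $c>0$ normalizes $Y$ in $L^2$. The first eigenfunction makes $Q$ unstable, so any stability statement has to be conditional. The second is the internal mode. It generates periodic solutions of the linearized equation, which can be damped only by nonlinear effects. The zero mode $Q'$ and the threshold resonance of $L$ are odd.

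By a global solution we mean a solution of \eqref{equ:KG} with $(\phi,\pt\phi) \in C([0,\infty); H^1 \times L^2)$. The purpose of this paper is to give a new proof of the following result \cite[Theorem 1.1]{LL}.

\begin{theorem}[Li--L\"uhrmann] \label{thm:main}
There is $\delta > 0$ with the following property. Let $\phi$ be an even global solution of \eqref{equ:KG} such that
\begin{equation} \label{equ:closeness}
 \sup_{t \geq 0} \, \bigl\| (\phi(t) - Q, \pt\phi(t)) \bigr\|_{H^1(\R) \times L^2(\R)} \leq \delta.
\end{equation}
Then, for every bounded interval $I \subset \R$,
\[
 \lim_{t \to \infty} \bigl\| (\phi(t) - Q, \pt\phi(t)) \bigr\|_{H^1(I) \times L^2(I)} = 0.
\]
\end{theorem}

Hypothesis \eqref{equ:closeness} holds on a Lipschitz manifold of even data of codimension one near $(Q,0)$, see \cite[Theorem 2]{KMM22} and \cite[Theorem 1.2]{LL}. We do not use this fact. Our proof relies only on textbook analysis. It proceeds by contradiction and therefore gives no explicit value of~$\delta$.

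\subsection{Previous works}

Radiation damping of internal modes goes back to Sigal \cite{Sigal} and Soffer--Weinstein \cite{SW}. Kowalczyk--Martel--Mu\~noz \cite{KMM17} proved it by virial estimates for odd perturbations of the $\phi^4$ kink. For the nonlinearity $|\phi|^{p-1}\phi$, the analogue of Theorem~\ref{thm:main} is due to Krieger--Nakanishi--Schlag \cite{KNS} for $p>5$ and to Kowalczyk--Martel--Mu\~noz \cite{KMM22} for $p>3$. There is no internal mode in that range.

The proof in \cite{LL} follows the scheme of \cite{KMM22} and Kowalczyk--Martel \cite{KM}. It combines a virial estimate at large scale, a second virial estimate for a regularized Darboux transform of the solution, weighted bounds for this transform and its inverse, and separate functionals for the internal and unstable modes. The Fermi Golden Rule is checked with computer algebra. Two virial estimates and a Darboux transform also underlie the work of Cuccagna--Maeda--Murgante--Scrobogna \cite{CMMS} on $\frac53 < p \leq 2$ and the recent work of Chen--Li--Yang \cite{CLY} on moving kinks.

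Closest in spirit to our approach is the virial--Kato method of Cuccagna and Maeda, see \cite{CM, CDM} and the references there. It replaces the second virial estimate by Kato smoothing estimates, which are derived from resolvent bounds. We share its idea that a large-scale virial estimate can be closed by spectral information alone, but we do not need to prove any estimate for the linear flow or the resolvent.

Several ingredients below are borrowed. The virial functional and the cubic inequality \eqref{equ:cubic} come from \cite{KMM22}. Pairing the radiation with the square of the internal mode is the mechanism behind the functionals in \cite{KMM17, KM}. The Darboux identity \eqref{equ:conjugation} is classical \cite{DT}, and its use to express the Fermi Golden Rule as a Fourier coefficient is taken from \cite[Lemma 3.1]{LL}. Normalizing a sequence of small solutions to reach a linear rigidity statement is an idea of Martel--Merle \cite{MM}. The use of Plancherel's theorem in time goes back to Kato \cite{Kato}, and compactness arguments of our kind are familiar from the limiting absorption principle \cite{Agmon}. What appears to be new is that the virial bound itself supplies the condition at spatial infinity for the limiting ODE, so that one compactness lemma handles all the modes.

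\subsection{Overview of the proof}

Let $\phi$ be an even global solution satisfying \eqref{equ:closeness}. We split off only the internal mode. With $Pf := f - \langle f, Y\rangle Y$, write
\[
 \varphi = zY + u, \qquad z := \langle \varphi, Y\rangle, \qquad u := P\varphi, \qquad Z := z + i\mu^{-1}\dot z.
\]
Thus $u$ is even, is orthogonal to $Y$, and still contains the unstable mode. Equation \eqref{equ:varphi} becomes
\begin{equation} \label{equ:system}
 \left\{ \begin{aligned}
  \dot Z &= -i\mu Z + i\mu^{-1} N, & N &:= \langle \varphi^2, Y\rangle, \\
  (\pt^2 + L) u &= z^2 P(Y^2) + R, \qquad & R &:= P(2zYu + u^2),
 \end{aligned} \right.
\end{equation}
and \eqref{equ:closeness} gives, for all $t \geq 0$,
\begin{equation} \label{equ:smallness}
 \|u\|_{H^1} + \|u\|_{L^\infty} + \|\pt u\|_{L^2} + |Z| \lesssim \delta.
\end{equation}
The goal is to show that
\[
 m(t) := \bigl( \|\rho u(t)\|_{L^2}^2 + |Z(t)|^4 \bigr)^{\frac12}, \qquad \rho(x) := e^{-|x|/8},
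\]
is square integrable in time.

In Section~\ref{sec:virial} we bound $\px(\zeta u)$ in $L^2_{t,x}$ by $m$ in $L^2_t$, where the weight $\zeta$ tends to $1$ as $\delta \to 0$. Consequently, limits of time averages of $u$ have a square integrable derivative on the whole line. Section~\ref{sec:stationary} shows that the relevant ODEs have essentially no such solutions. We then suppose that $\int_0^T m^2 \ud t = 1$ along a sequence of solutions with $\delta \to 0$. Averaging $u$ against $Z^2$ shows that the contribution of $Z$ to this integral tends to zero (Section~\ref{sec:internal}). Averaging $u$ against $e^{-i\omega t}$, for a well-chosen real $\omega$, then gives a contradiction (Section~\ref{sec:radiation}). The theorem follows in Section~\ref{sec:conclusion}.

\subsection{Notation and preliminaries}

We write $\langle f,g\rangle = \int_\R fg \ud x$, without complex conjugation, and $\|f\|$ for the $L^2(\R)$ norm. The Fourier transform is $\hat f(\xi) = (2\pi)^{-1/2} \int_\R e^{-ix\xi} f(x) \ud x$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\delta$, on the solution, or on time.

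\medskip

\noindent {\it Weights.} Besides $\rho$ we use
\[
 \kappa := \delta^{\frac13}, \qquad \zeta(x) := e^{-\kappa|x|}, \qquad \Phi(x) := \int_0^x \zeta(y)^2 \ud y.
\]
We always assume $\kappa \leq \frac1{16}$, so that $\rho \leq \zeta$. Note that $|\Phi| \leq \min(|x|, \kappa^{-1})$.

\medskip

\noindent {\it Nonlinear terms.} Since $Q + |Y| \lesssim \rho^4$, we have $\|\rho Pf\| \lesssim \|\rho f\|$, and \eqref{equ:smallness} yields
\begin{equation} \label{equ:nonlinear}
 m \lesssim \delta, \qquad |N| \lesssim z^2 + \|\rho u\|^2 \lesssim m, \qquad \|\rho R\| \lesssim \delta m.
\end{equation}
For the same reason, the equation for $u$ can be written as a flat equation with a localized source:
\begin{equation} \label{equ:flat}
 (\pt^2 - \px^2 + 1)u = u^2 + G, \qquad G := 2Qu + 2zYu + z^2Y^2 - NY, \qquad \|\rho^{-2} G\| \lesssim m.
\end{equation}
Its right-hand side is continuous in time with values in $L^2$. Hence the identities below for time derivatives of quadratic functionals of $(u,\pt u)$ are justified by mollifying \eqref{equ:flat} in $x$.

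\section{The virial estimate} \label{sec:virial}

\begin{proposition} \label{prop:virial}
If $\delta$ is small enough, then for all $T>0$,
\[
 \int_0^T \bigl( \|\px(\zeta u)\|^2 + \|\rho \px u\|^2 + \|\rho \pt u\|^2 \bigr) \ud t \lesssim \delta + \int_0^T m^2 \ud t.
\]
\end{proposition}

\begin{proof}
Let $w := \zeta u$. Then $\zeta \px u = \px w + \kappa \sgn(x) w$, and $\rho \leq \zeta$ gives
\begin{equation} \label{equ:rho_ux}
 \|\rho \px u\| \leq \|\px w\| + m.
\end{equation}
Define
\[
 \calI := \langle \Lambda u, \pt u\rangle, \qquad \Lambda := \Phi \px + \tfrac12 \Phi'.
\]
The operator $\Lambda$ is antisymmetric. Using \eqref{equ:flat}, $\Phi' = \zeta^2$, and integration by parts, we find
\begin{align*}
 \dot\calI &= -\int \bigl( \zeta^2 (\px u)^2 + \zeta\zeta' u \,\px u \bigr) + \frac16 \int \zeta^2 u^3 + \langle \Lambda u, G\rangle \\
 &= -\|\px w\|^2 + \kappa\, u(t,0)^2 + \frac16 \int \zeta^2 u^3 + \langle \Lambda u, G\rangle.
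\end{align*}
In the second line we used that the first integrand equals $(\px w + \kappa \sgn(x) w)\,\px w$.

We have $u(t,0)^2 \lesssim \|\rho u\| \|\px(\rho u)\|$ and $|\Lambda u| \lesssim \rho^{-1}(|\px u| + |u|)$. Therefore \eqref{equ:flat} and \eqref{equ:rho_ux} give
\[
 u(t,0)^2 + |\langle \Lambda u, G\rangle| \lesssim m \bigl( \|\px w\| + m \bigr).
\]
For the cubic term, let $J := \int \zeta^2 |u|^3 = \int e^{\kappa|x|} |w|^3$. We integrate by parts on each half-line and drop the boundary term $-2|w(t,0)|^3$. This yields
\[
 \kappa J \leq 3 \int e^{\kappa|x|} w^2 |\px w| = 3 \int \zeta u^2 |\px w| \leq 3 \|u\|_{L^\infty}^{\frac12} J^{\frac12} \|\px w\|,
\]
so that
\begin{equation} \label{equ:cubic}
 J \leq 9\kappa^{-2} \|u\|_{L^\infty} \|\px w\|^2 \lesssim \delta^{\frac13} \|\px w\|^2.
\end{equation}
For small $\delta$ we obtain $\dot\calI \leq -\frac12 \|\px w\|^2 + Cm^2$. Since $|\calI| \lesssim \kappa^{-1}\delta^2 \leq \delta$, integration in time and \eqref{equ:rho_ux} prove the bound for the first two terms.

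The bound for the third term follows by integrating
\[
 \frac{\mathrm d}{\mathrm dt} \langle \rho^2 u, \pt u\rangle = \|\rho \pt u\|^2 + \langle \rho^2 u, \px^2 u - u + u^2 + G\rangle = \|\rho \pt u\|^2 + O\bigl( \|\rho \px u\|^2 + m^2 \bigr)
\]
and using $|\langle \rho^2 u, \pt u\rangle| \lesssim \delta^2$.
\end{proof}

\section{The stationary problem} \label{sec:stationary}

Functions in this section depend only on $x$ and may be complex valued. We begin with the compactness statement.

\begin{lemma} \label{lem:compactness}
Let $\zeta_n = e^{-\kappa_n|x|}$ with $0 < \kappa_n \to 0$, and let $U_n \in H^1$ be even functions with
\[
 \sup_n \, \bigl( \|(\zeta_n U_n)'\| + \|\rho U_n\| \bigr) < \infty.
\]
Then there is an even continuous function $U$ with $U' \in L^2$ such that $\|\rho(U_n - U)\| \to 0$ along a subsequence.
\end{lemma}

\begin{proof}
The functions $W_n := \zeta_n U_n$ are bounded in $L^2(0,1)$, and their derivatives are bounded in $L^2(\R)$. Hence they are equicontinuous and satisfy $|W_n| \lesssim 1 + |x|^{1/2}$. Along a subsequence, $W_n \to U$ locally uniformly and $W_n' \rightharpoonup U'$ weakly in $L^2$. Then $U_n \to U$ pointwise, and $\rho|U_n| \lesssim (1+|x|^{1/2}) e^{-|x|/16}$ for large $n$. Dominated convergence finishes the proof.
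\end{proof}

To identify the possible limits we use the operators
\[
 \calD_\ell := \px + \frac\ell2 \tanh\Bigl(\frac x2\Bigr) = s^\ell \px s^{-\ell}, \qquad L_\ell := -\px^2 + 1 - \frac{\ell(\ell+1)}{4} s^2, \qquad \calD := \calD_1\calD_2\calD_3.
\]
Multiplying out, we find $\calD_\ell^* \calD_\ell = L_\ell - 1 + \frac{\ell^2}{4}$ and $\calD_\ell \calD_\ell^* = L_{\ell-1} - 1 + \frac{\ell^2}{4}$. Thus $\calD_\ell L_\ell = L_{\ell-1}\calD_\ell$, and since $L_3 = L$,
\begin{equation} \label{equ:conjugation}
 \calD L = (-\px^2 + 1)\calD.
\end{equation}
In the variable $y = \sinh(\frac x2)$ we have $s\px = \frac12\partial_y$ and $s^{-2} = 1 + y^2$, so
\begin{equation} \label{equ:D_in_y}
 \calD f = (s\px)^3 (s^{-3} f) = \tfrac18 \partial_y^3 (s^{-3} f).
\end{equation}
In particular, the even solutions of $\calD f = 0$ are spanned by $s^3$ and $y^2 s^3 = s - s^3$, or equivalently by $s^3$ and $Y$.

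\begin{lemma}[Fermi Golden Rule] \label{lem:FGR}
The Schwartz function $H := \calD(Y^2)$ satisfies $\widehat H(\sqrt2) \neq 0$.
\end{lemma}

\begin{proof}
By \eqref{equ:Lsk}, $(L-3)s^2 = -3s^2 - \frac32 s^4$ and $(L-3)s^4 = -6s^4 + 2s^6$. Hence
\[
 c^{-2} Y^2 = 25s^6 - 40s^4 + 16s^2 = (L-3)g - 54s^2, \qquad g := \tfrac{25}{2}s^4 - \tfrac{70}{3}s^2.
\]
By \eqref{equ:D_in_y}, $\calD(s^2) = \frac18 \partial_y^3 \sqrt{1+y^2} = -\frac38 y s^5 = \frac{3}{16}(s^4)'$. Together with \eqref{equ:conjugation}, this gives
\[
 c^{-2} \widehat H(\xi) = (\xi^2 - 2)\, \widehat{\calD g}(\xi) - \tfrac{81}{8}\, i\xi\, \widehat{s^4}(\xi).
\]
The first term vanishes at $\xi = \sqrt2$. The second does not, because $\hat s(\xi) = \sqrt{2\pi}\sech(\pi\xi)$ is positive, and $\widehat{s^4}$ is a positive multiple of $\hat s * \hat s * \hat s * \hat s$.
\end{proof}

\begin{lemma} \label{lem:rigidity}
Let $\lambda \geq 0$ and $b \in \C$. Suppose that $U$ is even and continuous, that $U' \in L^2$, and that
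\[
 (L - \lambda)U = b\,P(Y^2)
\]
in the sense of distributions.
\begin{itemize}
\item[(a)] If $\lambda = 4\mu^2 = 3$, then $b = 0$.
\item[(b)] If $b = 0$, then $U$ is a multiple of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U$ is smooth and $|U| \lesssim 1 + |x|^{1/2}$. Differentiating the equation once gives $U''' \in L^2$, hence $U' \in H^2$. Differentiating it again gives $U' \in H^3$.

Let $V := \calD U$, which is odd. The coefficients of $\calD$ are polynomials in $\tanh(\frac x2)$, so they are bounded and their derivatives decay exponentially. Therefore $V' \in L^2$. By \eqref{equ:conjugation} and $\calD Y = 0$, we have $(-\px^2 + 1 - \lambda)V = bH$. Consequently,
\[
 (\xi^2 + 1 - \lambda)\, \widehat{V'}(\xi) = i b\, \xi \widehat H(\xi) \quad \text{for almost every } \xi.
\]
If $\lambda = 3$ and $b \neq 0$, then Lemma~\ref{lem:FGR} shows that $\widehat{V'}$ is not square integrable near $\sqrt2$. This proves~(a).

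If $b = 0$, then $V' = 0$, and so $V = 0$ because $V$ is odd. Thus $U$ is a linear combination of $s^3$ and $Y$. The coefficient of $s^3$ vanishes since $\lambda \neq -\frac54$. This proves (b).
\end{proof}

\section{Controlling the internal mode} \label{sec:internal}

We call a sequence $(\phi_n, \delta_n, T_n)$ \emph{normalized} if $\phi_n$ is an even global solution satisfying \eqref{equ:closeness} with $\delta = \delta_n$, if $\delta_n \to 0$, and if
\[
 \int_0^{T_n} m_n^2 \ud t = 1.
\]
We will prove that no such sequence exists. In this section and the next we mostly suppress the index $n$, and all limits are taken as $n \to \infty$. By Proposition~\ref{prop:virial}, a normalized sequence satisfies
\begin{equation} \label{equ:normalized_bounds}
 \int_0^T \bigl( \|\px(\zeta u)\|^2 + \|\rho \pt u\|^2 + \|\rho u\|^2 + |Z|^4 \bigr) \ud t \lesssim 1.
\end{equation}

\begin{proposition} \label{prop:internal}
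Along any normalized sequence, $\int_0^T |Z|^4 \ud t \to 0$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $\frac14 \int_0^T |Z|^4 \ud t \to b$, and we must show that $b = 0$. By \eqref{equ:system} and \eqref{equ:nonlinear}, the function $q := Z^2$ satisfies
\[
 |q| \leq m, \qquad \dot q = -2i\mu q + O(\delta m), \qquad \tfrac{\mathrm d}{\mathrm dt}|Z|^2 = O(\delta m).
\]
Integration by parts and the Cauchy-Schwarz inequality therefore give
\begin{equation} \label{equ:ibp}
 \int_0^T q\,\dot h \ud t = 2i\mu \int_0^T q\,h \ud t + O(\delta)
\end{equation}
for $h \in C^1([0,T])$ with $\|h\|_{L^\infty(0,T)} + \|h\|_{L^2(0,T)} \lesssim 1$.

For $h = q$ and for $h = |Z|^2$, the left-hand side of \eqref{equ:ibp} is $O(\delta)$. Hence $\int_0^T q^2 \ud t$ and $\int_0^T q|Z|^2 \ud t$ are $O(\delta)$. Since $4z^2 = q + 2|Z|^2 + \bar q$, it follows that
\begin{equation} \label{equ:resonant}
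 \int_0^T q z^2 \ud t \to b.
\end{equation}

Now consider the even functions
\[
 U_n := \int_0^T q(t)\, u(t) \ud t \in H^1.
\]
By \eqref{equ:normalized_bounds} and the Cauchy-Schwarz inequality in time, $\|(\zeta U_n)'\| + \|\rho U_n\| \lesssim 1$. Let $U$ be a limit provided by Lemma~\ref{lem:compactness}.

Fix $\psi \in C_c^\infty(\R)$, and allow constants to depend on $\psi$. By \eqref{equ:smallness} and \eqref{equ:normalized_bounds}, we may apply \eqref{equ:ibp} to $h = \langle \pt u, \psi\rangle$ and then to $h = \langle u, \psi\rangle$. This gives
\[
 \int_0^T q\, \langle \pt^2 u, \psi\rangle \ud t = -4\mu^2 \langle U_n, \psi\rangle + O(\delta).
\]
We test the equation for $u$ in \eqref{equ:system} against $q\psi$. The term $R$ contributes $O(\delta)$ by \eqref{equ:nonlinear}, so
\[
 \langle U_n, (L - 4\mu^2)\psi\rangle = \langle P(Y^2), \psi\rangle \int_0^T q z^2 \ud t + O(\delta).
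\]
In the limit, \eqref{equ:resonant} yields $(L - 4\mu^2)U = b\,P(Y^2)$. Lemma~\ref{lem:rigidity}(a) shows that $b = 0$.
\end{proof}

\section{Controlling the radiation and the unstable mode} \label{sec:radiation}

\begin{proposition} \label{prop:no_sequence}
There is no normalized sequence.
\end{proposition}

\begin{proof}
Suppose there is one. By Proposition~\ref{prop:internal},
\[
 \varepsilon := \delta^2 + \int_0^T |Z|^4 \ud t \to 0, \qquad \int_0^T \|\rho u\|^2 \ud t \to 1.
\]
Moreover $T \to \infty$, because $m \lesssim \delta$. Choose $\eta \in C_c^\infty((0,T))$ with $\eta = 1$ on $[1,T-1]$ and $|\eta| + |\dot\eta| + |\ddot\eta| \lesssim 1$. Then $v := \eta u$ solves
\[
 (\pt^2 + L)v = F := \eta \bigl( z^2 P(Y^2) + R \bigr) + 2\dot\eta\, \pt u + \ddot\eta\, u \quad \text{on } \R \times \R.
\]
By \eqref{equ:smallness}, the intervals $[0,1]$ and $[T-1,T]$ contribute $O(\delta^2)$ to the time integrals of $\|u\|^2$ and $\|\pt u\|^2$. Hence \eqref{equ:nonlinear} and \eqref{equ:normalized_bounds} give
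\[
 \int_\R \|\rho v\|^2 \ud t \to 1, \qquad \int_\R \bigl( \|\rho \pt v\|^2 + \|\px(\zeta v)\|^2 + \varepsilon^{-1}\|\rho F\|^2 \bigr) \ud t \lesssim 1.
\]

Let $v_\omega$ and $F_\omega$ be the Fourier transforms of $v$ and $F$ in time, evaluated at $\omega \in \R$. For every $\omega$, the function $v_\omega \in H^1$ is even, is orthogonal to $Y$, and solves $(L - \omega^2)v_\omega = F_\omega$. By Plancherel's theorem, there is a constant $K$ such that for all large $n$,
\[
 \int_\R \bigl( \omega^2 \|\rho v_\omega\|^2 + \|(\zeta v_\omega)'\|^2 + \varepsilon^{-1}\|\rho F_\omega\|^2 \bigr) \ud\omega < K \int_\R \|\rho v_\omega\|^2 \ud\omega.
\]
The same strict inequality must hold between the integrands at some frequency $\omega_n$. In particular $v_{\omega_n} \neq 0$, and $U_n := v_{\omega_n}/\|\rho v_{\omega_n}\|$ satisfies
\[
 \|\rho U_n\| = 1, \qquad \langle U_n, Y\rangle = 0, \qquad \omega_n^2 + \|(\zeta U_n)'\|^2 + \varepsilon^{-1}\|\rho (L - \omega_n^2)U_n\|^2 < K.
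\]
By Lemma~\ref{lem:compactness}, along a subsequence we have $\omega_n^2 \to \lambda \geq 0$ and $\|\rho(U_n - U)\| \to 0$, where $U$ is even and continuous and $U' \in L^2$. Since $\rho^{-1}Y \in L^2$ and $\varepsilon \to 0$, the limit satisfies
\[
 \|\rho U\| = 1, \qquad \langle U, Y\rangle = 0, \qquad (L - \lambda)U = 0.
\]
This contradicts Lemma~\ref{lem:rigidity}(b).
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm:main}} \label{sec:conclusion}

If $\delta$ is small enough, every even global solution satisfying \eqref{equ:closeness} obeys $\int_0^\infty m^2 \ud t \leq 1$. Otherwise there would be solutions with $\delta_n \to 0$ and $\int_0^\infty m_n^2 \ud t > 1$. Stopping each at the time when the integral reaches $1$ would produce a normalized sequence, contrary to Proposition~\ref{prop:no_sequence}.

Fix such a $\delta$, small enough for Proposition~\ref{prop:virial} to apply. That proposition shows that
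\[
 \calM := \|\rho \pt u\|^2 + \|\rho \px u\|^2 + \|\rho u\|^2 + |Z|^4
\]
is integrable on $[0,\infty)$. By \eqref{equ:system} and \eqref{equ:flat},
\[
 \dot\calM = 2\int \rho^2 (u^2 + G)\, \pt u - 2\int (\rho^2)'\, \px u\, \pt u + 4\mu^{-2}|Z|^2 \dot z N,
\]
which is bounded in view of \eqref{equ:smallness}, \eqref{equ:nonlinear}, and \eqref{equ:flat}. An integrable Lipschitz function on $[0,\infty)$ tends to zero, so $\calM(t) \to 0$ as $t \to \infty$. Finally, $\phi - Q = zY + u$ and $\pt\phi = \dot z Y + \pt u$, and $\rho$ is bounded below on every bounded interval $I$. Hence
\[
 \bigl\| (\phi(t) - Q, \pt\phi(t)) \bigr\|_{H^1(I) \times L^2(I)} \leq C_I \bigl( \calM(t)^{\frac12} + \calM(t)^{\frac14} \bigr) \to 0,
\]
and Theorem~\ref{thm:main} is proved. \qed

\end{document}
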